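\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\c}{\mathfrak c}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Si}{\mathfrak S}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{{\boldsymbol\lambda}}
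\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\J}{\mathtt J}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title{Schurifying quasi-hereditary algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth proved that the generalized Schur algebra $T^A_\a(n,d)$ of a based quasi-hereditary superalgebra $A$ is quasi-hereditary for $d\leq n$. We find the exact range, in every characteristic: the filtration of $T^A_\a(n,d)$ by codeterminants is a heredity chain if and only if $d<\de$, for an explicit $\de\in\Z_{>n}\cup\{\infty\}$. If $A$ has a duality and $d\geq\de$, the global dimension is infinite, so no other order helps. This last statement is false for general $A$. For general $A$ we determine whether the global dimension is finite for large $d$. We also classify the irreducible modules for all $n$ and $d$.
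\end{abstract}

\maketitle

\section{Introduction}

This paper finds the exact range of parameters in which schurification preserves a quasi-hereditary structure.

Let $\k$ be a commutative domain of characteristic $0$, and let $A$ be a based quasi-hereditary $\k$-superalgebra with $\a$-conforming heredity data $I,X,Y$. Kleshchev and Muth \cite{KM2} attach to $A$ the generalized Schur algebra
$$
T^A_\a(n,d)\subseteq S^A(n,d):=(M_n(A)^{\otimes d})^{\Si_d}.
$$
The main theorem of \cite{KM3} says that for $d\leq n$ it is based quasi-hereditary, with a heredity basis of standard codeterminants. For $d>n$, that paper gives one example where quasi-heredity fails \cite[Remark 6.7]{KM3}, and proves cellularity for unital pairs with a standard anti-involution \cite[Lemma 6.25]{KM3}. Axtell \cite{Ax} proved that $S^A(n,d)$ is cellular for all $n,d$ and every cellular (non-super) algebra $A$. The later work on the highest weight theory of these algebras \cite{KW1,KW2} is set in the range $d\leq n$. Yet the classical Schur algebra is quasi-hereditary for all $n$ and $d$. We know of no earlier criterion that accounts for both kinds of behaviour.

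To state our criterion, fix a ring homomorphism from $\k$ to a field $\F$ of characteristic $p\geq 0$. Let $\De(i)$, $\De^\op(i)$ be the left and right standard $A$-modules and let $L(i)$ be the irreducible head of $\De(i)_\F$. Put
\begin{equation}\label{Emr}
m_i:=n\dim L(i)_\0,\qquad r_i:=n\dim L(i)_\1 ,
\end{equation}
so that $m_i\geq n$. Put $\eps_i:=0$ if at least one of $\De(i)_\F$, $\De^\op(i)_\F$ is irreducible, and $\eps_i:=1$ otherwise. With the convention $\min\varnothing=\infty$, define for $p>0$
\begin{equation}\label{EDelta}
\de_p(m,r,\eps):=\min_{1\leq h\leq \min(p,\,r+\eps)}\big((m+1)h+(p-h)(r+1-h)\big),
\end{equation}
and set $\de_0(m,r,1):=(m+1)(r+1)$ and $\de_0(m,r,0):=\infty$. Finally, let
$$
\de_\F(n):=\min_{i\in I}\ \de_p(m_i,r_i,\eps_i).
$$
Note that always $\de_\F(n)>n$.

The paper is organized as follows. Section~\ref{SQH} recalls the results of \cite{KM3} and observes that, for all $n$ and $d$, the codeterminants define a chain of ideals in $T^A_\a(n,d)$. We call it the {\em codeterminant chain}. For $d\leq n$ it is the heredity chain of \cite{KM3}. Section~\ref{SComb} solves an extremal problem on partitions, and Section~\ref{SSuper} connects that problem with Schur superalgebras. In Section~\ref{SMain} we classify the irreducible $T^A_\a(n,d)_\F$-modules (Theorem~\ref{TIrr}) and deduce our main result.

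\begin{MainTheorem}\label{T1}
Let $n\geq 1$ and $d\geq 0$ be arbitrary.
\begin{enumerate}
\item[{\rm (i)}] The codeterminant chain of $T^A_\a(n,d)_\F$ is a heredity chain if and only if $d<\de_\F(n)$.
\item[{\rm (ii)}] The codeterminant chain of $T^A_\a(n,d)$ is a split heredity chain if and only if $d<\de_{\k/\mathfrak p}(n)$ for every maximal ideal $\mathfrak p$ of\, $\k$.
\end{enumerate}
\end{MainTheorem}

The hypotheses on $A$ are exactly those of \cite[Theorem 1]{KM3}. If all $L(i)$ are purely even, the condition in (i) reads: $d\leq n\dim L(i)$ for every $i$ such that neither $\De(i)_\F$ nor $\De^\op(i)_\F$ is irreducible.

In Section~\ref{SGl} we ask whether some other order could make the algebra quasi-hereditary when $d\geq\de_\F(n)$. The answer is no if $A$ is {\em balanced}, that is, if its left and right standard modules have matching composition factors (Definition~\ref{DBal}). This includes every $A$ with a standard anti-involution, and every $A$ that becomes semisimple over the field of fractions of $\k$.

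\begin{MainTheorem}\label{T2}
Let $(A,\a)$ be a unital pair with $A$ balanced. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $d<\de_\F(n)$;
\item[{\rm (ii)}] $T^A_\a(n,d)_\F$ is quasi-hereditary with respect to some order;
\item[{\rm (iii)}] $T^A_\a(n,d)_\F$ has finite global dimension;
\item[{\rm (iv)}] the Cartan determinant of $T^A_\a(n,d)_\F$ is $\pm1$.
\end{enumerate}
\end{MainTheorem}

For example, the extended zigzag Schur algebra has infinite global dimension for every $d>n$. Theorem~\ref{T2} is false for general $A$, even if one may change the heredity data of $A$ (Example~\ref{ExCycle}). However, the behaviour for large $d$ can be determined in general. Call $A_\F$ {\em triangular} if its Ext-quiver has no oriented cycles.

\begin{MainTheorem}\label{T3}
Let $(A,\a)$ be a unital pair and fix $n\geq 1$.
\begin{enumerate}
\item[{\rm (i)}] Suppose that $A_\F$ is triangular, and that $p=0$ or all $L(i)$ are purely even. Then $T^A_\a(n,d)_\F$ has finite global dimension for all $d$. If moreover $p=0$ or $\a=A_\0$, it is quasi-hereditary for all $d$.
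\item[{\rm (ii)}] In all other cases, $T^A_\a(n,d)_\F$ has infinite global dimension for all sufficiently large $d$.
\end{enumerate}
\end{MainTheorem}

Two points remain open, both for unbalanced $A$. In case (ii) we do not determine the finitely many $d\geq\de_\F(n)$ for which some other order works. In case (i) with $p>0$ and $\a\neq A_\0$ we prove only that the global dimension is finite.

Several ingredients are due to others. The odd reflections of Section~\ref{SSuper} are Serganova's. For $p\neq 2$, Brundan and Kujawa \cite{BK} used them to classify the irreducible polynomial representations of $GL(m|r)$ and related them to Xu's algorithm, from which our operator $\J$ comes. We include proofs because we also need $p=2$. The quadratic expression in (\ref{EDelta}) was found by Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO}. For $p>2$ and $m\geq r$ they show that $\de_p(m,r,1)-1$ is the largest degree in which the symmetric group algebra acts faithfully on a tensor power of $\F^{m|r}$, and their proof contains the corresponding case of Lemma~\ref{LComb} in representation-theoretic form. The Cartan determinant argument for Theorem~\ref{T2} is that of K\"onig and Xi \cite{KX}. Theorem~\ref{T3} uses Hochschild homology as an obstruction to finite global dimension, an idea going back to Lenzing \cite{Le} and Keller \cite{Ke}.

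\section{Quasi-hereditary algebras and their schurifications}\label{SQH}

Throughout, $\k$, $\F$ and $p$ are as in the introduction, and $\K$ is the field of fractions of $\k$. A subscript $\F$ or $\K$ denotes extension of scalars. Tensor products obey the sign rule. A $\Z$-grading on $A$ plays no role and is suppressed.

\subsection{Based quasi-hereditary algebras}
Following \cite{KM1}, {\em heredity data} on a (not necessarily unital) superalgebra $A$ consist of a finite poset $I$, finite sets $X(i),Y(i)$ of homogeneous elements, and elements $e_i\in X(i)\cap Y(i)$ for $i\in I$. Writing $A^{>i}$ for the span of the sets $X(j)Y(j)$ with $j>i$, one requires:
\begin{enumerate}
\item[(a)] the products $xy$ with $i\in I$, $x\in X(i)$, $y\in Y(i)$ form a basis $B$ of $A$;
\item[(b)] $AX(i)\subseteq \spa X(i)+A^{>i}$ and $Y(i)A\subseteq \spa Y(i)+A^{>i}$;
\item[(c)] for $x\in X(i)$, $y\in Y(i)$, $j\in I$ we have $xe_i=x$, $e_iy=y$, $e_ix=\de_{x,e_i}x$, $ye_i=\de_{y,e_i}y$, $e_jx\in\{x,0\}$ and $ye_j\in\{y,0\}$.
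\end{enumerate}
The data are {\em $\a$-conforming} if the even elements of $X$ and $Y$ are heredity data for the subalgebra $\a\subseteq A_\0$. Then $A_\0=\a\oplus\c$, where $\c$ is spanned by the $xy\in B$ with $x$ and $y$ both odd. We call $(A,\a)$ a {\em unital pair} if $A$ has an identity and it lies in $\a$.

Reducing $X(i)$ and $Y(i)$ modulo $A^{>i}$ gives bases $\{v_x\}$ and $\{w_y\}$ of the standard modules $\De(i)$ and $\De^\op(i)$. We have $e_i\De(i)=\k v_{e_i}$, and $e_j\De(i)=0$ unless $j\leq i$. The congruence $yx\equiv (v_x,w_y)e_i \pmod{A^{>i}}$ defines an even invariant pairing. The quotients of $\De(i)_\F$ and $\De^\op(i)_\F$ by the radicals of this pairing are the absolutely irreducible modules $L(i)$ and $L^\op(i)$.

\subsection{Codeterminants}
For a free supermodule $M$ put $\Ga^dM:=(M^{\otimes d})^{\Si_d}$. Given a homogeneous basis of $M$, the signed orbit sums of the tensor monomials with no repeated odd factor form a basis of $\Ga^dM$. Apply this to the basis $\{bE_{s,t}\mid b\in B,\ 1\leq s,t\leq n\}$ of $M_n(A)$. Multiply each orbit sum by the factorials of the multiplicities of those of its factors $bE_{s,t}$ that have $b\in\c$. The resulting elements are a basis of the subalgebra
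$$
T(n,d):=T^A_\a(n,d)\subseteq \Ga^dM_n(A),
$$
see \cite{KM2}. It contains $\Ga^dM_n(\a)$, and so it is unital if $(A,\a)$ is a unital pair.

An {\em $X(i)$-letter} is a symbol $s^x$ with $s\in\Z_{>0}$ and $x\in X(i)$. It has the parity of $x$. We order the $X(i)$-letters so that even letters precede odd ones and $s^x<t^x$ for $s<t$. Let $\bla=(\la^{(i)})_{i\in I}$ be a multipartition of $d$. An {\em $X$-tableau} of shape $\bla$ fills each Young diagram $[\la^{(i)}]$ with $X(i)$-letters, with no odd letter repeated in a row. It is {\em standard} if its rows and columns weakly increase and no even letter is repeated in a column. Let $\Std^X_n(\bla)$ be the set of standard $X$-tableaux whose letters $s^x$ all have $s\leq n$. The same definitions apply to $Y$.

For an $X$-tableau $\sS$, let $\X_\sS$ be the signed orbit sum of the tensor product over all nodes of the elements $xE_{s,a}$, where $s^x$ is the entry of the node and $a$ is its row. For a $Y$-tableau $\sT$, define $\Y_\sT$ in the same way from the elements $yE_{a,s}$. Filling row $a$ of each $[\la^{(i)}]$ with $a^{e_i}$ gives an idempotent $e_\bla$.

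We use the partial order on multipartitions of \cite{KM3}: $\bla\leq\bmu$ if $\sum_{j\geq i}|\la^{(j)}|\leq \sum_{j\geq i}|\mu^{(j)}|$ for all $i$ and, in case all of these are equalities, $\la^{(i)}\unlhd\mu^{(i)}$ for all $i$. Let $\bla^{(i)}$ be the multipartition whose only non-empty component is $\la^{(i)}$, in position $i$.

\begin{Theorem}[{\cite[Theorems 6.6 and 6.17]{KM3}}]\label{TKM}
Let $N\geq d$.
\begin{enumerate}
\item[{\rm (i)}] The poset of multipartitions of $d$, the sets $\{\X_\sS\mid \sS\in\Std^X_N(\bla)\}$ and $\{\Y_\sT\mid \sT\in\Std^Y_N(\bla)\}$, and the elements $e_\bla$ are heredity data for $T(N,d)$. We write $\{v_\sS\}$ and $\{w_\sT\}$ for the resulting bases of $\De(\bla)$ and $\De^\op(\bla)$.
\item[{\rm (ii)}] We have $\De(\bla)\cong\bigotimes_i\De(\bla^{(i)})$ and $\De^\op(\bla)\cong\bigotimes_i\De^\op(\bla^{(i)})$, where $T(N,d)$ acts through its inclusion into $\bigotimes_iT(N,|\la^{(i)}|)$. Up to signs, $v_\sS$, $w_\sT$ and $(v_\sS,w_\sT)$ are the products of their components.
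\end{enumerate}
\end{Theorem}

\subsection{The codeterminant chain}\label{SSChain}
From now on $n\geq 1$ and $d\geq 0$ are arbitrary, and $N\geq\max(n,d,n|X|)$. Let $\La(n,d)$ be the set of multipartitions $\bla$ of $d$ for which both $\Std^X_n(\bla)$ and $\Std^Y_n(\bla)$ are non-empty.

A partition $\la$ {\em lies in the $(m|r)$-hook} if $\la_{m+1}\leq r$. This is the condition for a standard tableau of shape $\la$ to exist in $m$ even and $r$ odd letters. Indeed, the even letters occupy at most $m$ rows, and each row has at most $r$ odd letters; conversely, one can fill the first $m$ rows with even letters row by row, and the rest with odd letters column by column. So $\bla\in\La(n,d)$ if and only if each $\la^{(i)}$ lies in the two hooks
\begin{equation}\label{EHooks}
\big(\,n|X(i)_\0|\ \big|\ n|X(i)_\1|\,\big)\qquad\text{and}\qquad \big(\,n|Y(i)_\0|\ \big|\ n|Y(i)_\1|\,\big).
\end{equation}

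The module $T(N,d)$ is a direct sum of components labelled by the multiset of row indices and the multiset of column indices of the matrix units involved. The subalgebra $T(n,d)$ is the sum of the components in which all indices are at most $n$, and each $\X_\sS\Y_\sT$ lies in a single component. Hence
$$
\{\X_\sS\Y_\sT\mid \bla\in\La(n,d),\ \sS\in\Std^X_n(\bla),\ \sT\in\Std^Y_n(\bla)\}
$$
is a basis of $T(n,d)$. For the same reason
$$
\De_n(\bla):=\spa\{v_\sS\mid \sS\in\Std_n^X(\bla)\},\qquad \De_n^\op(\bla):=\spa\{w_\sT\mid \sT\in\Std_n^Y(\bla)\}
$$
are $T(n,d)$-modules.

List the elements of $\La(n,d)$ as $\bla_1,\bla_2,\dots$, with larger elements first. Let $T_k$ be the span of the basis elements of shapes $\bla_1,\dots,\bla_k$. By Theorem~\ref{TKM}(i), $0=T_0\subset T_1\subset\cdots$ is a chain of ideals. This is the {\em codeterminant chain}. We have
$$
T_k/T_{k-1}\cong\De_n(\bla_k)\otimes\De_n^\op(\bla_k),\qquad (v\otimes w)v'=(v',w)v\quad(v'\in\De_n(\bla_k)).
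$$
In the language of \cite{DR}, $T(n,d)$ is standardly based.

A chain of ideals with free sections is a {\em split heredity chain} if every section is idempotent, is projective as a left module over the corresponding quotient algebra, and has endomorphism algebra Morita equivalent to the ground ring. (Adjoin an identity if there is none.) The following lemma is standard, cf. \cite{DR}.

\begin{Lemma}\label{LChain}
Over $\k$ or $\F$, the codeterminant chain is a split heredity chain if and only if, for each $\bla\in\La(n,d)$, the values of the pairing on $\De_n(\bla)\times\De_n^\op(\bla)$ generate the unit ideal. If this fails, some section is not idempotent.
\end{Lemma}
\begin{proof}
Let $H=T_k/T_{k-1}$ and $\bla=\bla_k$. The square of $H$ is $H$ multiplied by the ideal of values. As $H$ is free and non-zero, $H^2=H$ if and only if $\sum_j(v_j,w_j)=1$ for some $v_j,w_j$. Suppose this holds. Then $v\mapsto(v\otimes w_j)_j$ and $(a_j)_j\mapsto\sum_j a_jv_j$ exhibit $\De_n(\bla)$ as a summand of a free module over the quotient algebra. Moreover, any endomorphism $\phi$ of $\De_n(\bla)$ is a scalar, since $\phi(v)=\sum_j(v\otimes w_j)\phi(v_j)=\sum_j(\phi(v_j),w_j)v$. Finally, $H$ is a direct sum of copies of $\De_n(\bla)$.
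\end{proof}

Let $\La_\F(n,d)$ be the set of those $\bla\in\La(n,d)$ whose pairing is non-zero over $\F$. Suppose that $(A,\a)$ is a unital pair. By \cite[\S2.4]{DR}, the quotients $L_n(\bla)$ of $\De_n(\bla)_\F$ by the radical of the pairing, for $\bla\in\La_\F(n,d)$, form a complete irredundant set of irreducible $T(n,d)_\F$-modules. They are absolutely irreducible supermodules, and the matrix $([\De_n(\bla)_\F:L_n(\bmu)])_{\bla,\bmu\in\La_\F(n,d)}$ is unitriangular.

\section{Combinatorics}\label{SComb}

For a partition $\mu$, define $\J\mu$ as follows. Run through the rows from bottom to top. On reaching row $k$, let $b$ be the number of nodes removed so far, and remove one node from row $k$ unless $\mu_k+b\equiv 0\pmod p$. Trailing rows of length zero are unaffected. If $\mu_k=\mu_{k+1}$ and row $k+1$ is left alone, then so is row $k$. Hence $\J\mu$ is a partition. For $p=0$, the operator $\J$ deletes the first column.

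\begin{Definition}
Let $m\geq1$ and $r\geq 0$. Write $\la_{>m}:=(\la_{m+1},\la_{m+2},\dots)$. A partition $\la$ is {\em $(m|r)$-degenerate} if $\J^r(\la_{>m})\neq\varnothing$.
\end{Definition}

Since $\J$ removes at most one node from each row, a non-degenerate partition lies in the $(m|r)$-hook. The converse holds if $p=0$ or $r=0$.

\begin{Lemma}\label{LComb}
Let $m\geq 1$, $r\geq 0$ and $\eps\in\{0,1\}$.
\begin{enumerate}
\item[{\rm (i)}] If $\la$ is $(m|r)$-degenerate, then $|\la|\geq\de_p(m,r,1)$. If $\la$ also lies in the $(m|r)$-hook, then $|\la|\geq\de_p(m,r,0)$.
\item[{\rm (ii)}] For every integer $c\geq\de_p(m,r,\eps)$ there is an $(m|r)$-degenerate partition of $c$ that lies in the $(m'|r')$-hook whenever $m'\geq m$, $r'\geq r$ and $m'+r'\geq m+r+\eps$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $p=0$, degenerate means containing the rectangle $((r+1)^{m+1})$. This gives (i), and (ii) follows by lengthening the first row of the rectangle. So let $p>0$, and put $f(h):=(m+1)h+(p-h)(r+1-h)$.

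(i) Put $\mu:=\la_{>m}$, $h:=\mu_1\geq 1$ and $h^*:=\min(p,r+1)$. It suffices to show that $|\la|\geq f(\min(h,h^*))$. If $h\geq h^*$, then $|\la|\geq (m+1)h^*=f(h^*)$.

Now let $h<p$ and $h\leq r$, and consider the $r$ successive applications of $\J$ to $\mu$. Suppose that one of them leaves a non-empty row alone. That row has length at most $h$, so at least $p-h$ nodes have been removed below it. Thus each application either deletes the whole first column or removes at least $p-h$ nodes. Let $t$ be the number of applications that delete the first column. Since $\J^r\mu\neq\varnothing$, we have $t\leq h-1$ and
$$
|\mu|\geq t+(r-t)(p-h)+1\geq h+(r+1-h)(p-h).
$$
Therefore $|\la|\geq mh+|\mu|\geq f(h)$.

(ii) Choose $h$ attaining the minimum in (\ref{EDelta}) and put $q:=p-h\geq 0$. For $s=uh+v$ with $u\geq 0$ and $0\leq v\leq h$, put
$$
\mu(s):=(h^{1+uq},v^q).
$$
This depends only on $s$ and has size $h+qs$. If $s\geq 1$ we may take $v\geq1$. Then $\J$ removes a node from each of the last $q$ rows, because $1\leq v+b\leq p-1$ for $0\leq b<q$. It leaves the other rows alone, because $h+q=p$. So $\J\mu(s)=\mu(s-1)$.

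Take $s=r+1-h$. Then $\J^r\mu(s)=\J^{h-1}(h)\neq\varnothing$. So $\la:=(h^m,\mu(s))$ is degenerate, and $|\la|=f(h)$. If $h\leq r$, then $\la$ lies in the $(m|r)$-hook. Otherwise $\eps=1$ and $\la=((r+1)^{m+1})$, which lies in both the $(m+1|r)$-hook and the $(m|r+1)$-hook. Lengthening the first row changes none of these properties.
\end{proof}

\section{Schur superalgebras}\label{SSuper}

In this section we fix integers $c,r\geq 0$ and $m\geq1$, and assume that $N\geq\max(c,m)$.

\subsection{Odd reflections}
Let $P:=\{1,\dots,N\}\sqcup\{1',\dots,r'\}$. Let $E$ be the free $\Z$-supermodule with basis $\{u_s\mid s\in P\}$, the primed indices being odd. Put $S:=\Ga^c\End(E)\otimes_\Z\F$. It has the basis of signed orbit sums $\xi_K$, where the entry $K_{st}$ of the matrix $K$ is the number of tensor factors $E_{s,t}$. Here $K_{st}\leq 1$ if $s$ and $t$ have different parities. The diagonal matrices give the weight idempotents $1_\al$, and we write $L_\al:=1_\al L$. The element $\xi_K$ maps the weight $\operatorname{col}K$ (column sums) to the weight $\operatorname{row}K$ (row sums).

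Let $\prec$ be a total order on $P$. It defines a dominance order on weights, by comparing sums over initial segments. Let $S^+$ and $S^-$ be the spans of the $\xi_K$ with $K$ upper and lower triangular, respectively. Non-diagonal upper triangular $\xi_K$ strictly raise weights, and non-diagonal lower triangular ones strictly lower them.

\begin{Lemma}\label{LTri}
We have $S=S^-S^+$.
\end{Lemma}
\begin{proof}
Split $K=K^-+K^0+K^+$ into its strictly lower, diagonal and strictly upper parts. Put
$$
K_1:=K^-+K^0+\operatorname{diag}(\operatorname{row}K^+),\qquad K_2:=K^++K^0+\operatorname{diag}(\operatorname{col}K^-).
$$
A monomial in $\xi_{K_1}\xi_{K_2}$ has at most as many off-diagonal factors as $\xi_K$ has. Equality holds only if no two off-diagonal matrix units are multiplied together, and then the monomial has matrix $K$. Each monomial with matrix $K$ arises exactly once: we must write $E_{s,t}=E_{s,t}E_{t,t}$ if $s\succ t$, and $E_{s,t}=E_{s,s}E_{s,t}$ otherwise. So $\xi_{K_1}\xi_{K_2}$ is $\pm\xi_K$ plus terms with fewer off-diagonal factors, and induction applies.
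\end{proof}

Let $L$ be an irreducible $S$-module, and let $v\neq 0$ be a vector whose weight $\al$ is maximal. Then $S^+v=\F v$, so $L=S^-v$. Thus $L_\al=\F v$ and $\al$ dominates all weights of $L$. We call $\al$ the {\em $\prec$-highest weight} of $L$. Let $\epsilon_s$ denote the unit vector at $s\in P$. For $p\neq2$, the next lemma is Serganova's, see \cite[\S4]{BK}.

\begin{Lemma}\label{LOdd}
Let $a\prec b$ be adjacent and of different parities, and let $\prec'$ be obtained from $\prec$ by interchanging them. The $\prec'$-highest weight $\al'$ of $L$ is $\al$ if $\al_a+\al_b\equiv0\pmod p$, and $\al-\epsilon_a+\epsilon_b$ otherwise.
\end{Lemma}
\begin{proof}
The weights $\al$ and $\al'$ have equal sums over all initial segments common to $\prec$ and $\prec'$. So $\al'=\al-k(\epsilon_a-\epsilon_b)$, where $k\geq 0$ is maximal such that this is a weight of $L$. A lower triangular $K$ that shifts weights by $-k(\epsilon_a-\epsilon_b)$ has $K_{ba}=k$ and no other off-diagonal entry. Since $L=S^-v$, we get $k\leq1$ and $L_{\al-\epsilon_a+\epsilon_b}=\F fv$. Here
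$$
e:=\textstyle\sum 1\otimes\dots\otimes E_{a,b}\otimes\dots\otimes 1,\qquad f:=\sum 1\otimes\dots\otimes E_{b,a}\otimes\dots\otimes 1.
$$
Now $fv\neq0$ if and only if $v\in Sfv$. By Lemma~\ref{LTri} and the maximality of $\al$, we have $1_\al Sfv=1_\al S^+fv=\F efv$. Finally $ev=0$, and $ef+fe$ acts on $L_\al$ as the scalar $\al_a+\al_b$. Hence $efv=(\al_a+\al_b)v$.
\end{proof}

\subsection{A universal pairing}\label{SSUniv}
Let $\la$ be a partition of $c$ with transpose $\la'$. For a free supermodule $M$ over $\Z$ or $\k$, let $\bigwedge^{\la'}M\subseteq M^{\otimes c}$ consist of the tensors on which the Young subgroup $\Si_{\la'}$ acts by the sign character. Let $U:=E_\0$, with scalars extended to $\k$ where appropriate. An even basis vector occurs at most once in each of the blocks of $\Si_{\la'}$. So for the order
\begin{equation}\label{EOrder}
1\prec\dots\prec N\prec1'\prec\dots\prec r',
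\end{equation}
all weights of $\bigwedge^{\la'}E$ are dominated by $\la$, and the $\la$-weight space is spanned by
$$
z_\la:=\textstyle\bigotimes_j(u_1\wedge\dots\wedge u_{\la'_j})\in U^{\otimes c}.
$$
Define a linear form $\omega_\la$ on $\Ga^c\End(U)$ by $1_\la\zeta z_\la=\omega_\la(\zeta)z_\la$. It is defined over $\Z$.

Let $V$ and $W$ be free $\k$-supermodules of finite rank with an even pairing $V\times W\to\k$. Contraction gives a map $(U\otimes W)\times(V\otimes U^*)\to\End(U)$. Taking $c$th tensor powers and applying $\omega_\la$, we obtain a pairing
$$
\beta_\la:\Ga^c(U\otimes W)\times\Ga^c(V\otimes U^*)\to\k.
$$

\begin{Proposition}\label{PUniv}
Suppose that over $\F$ the pairing $V\times W\to\k$ has rank $m$ on the even parts and rank $r$ on the odd parts. Then $\beta_\la$ is zero over $\F$ if and only if $\la$ is $(m|r)$-degenerate.
\end{Proposition}
\begin{proof}
We may localize $\k$ at $\mathfrak p:=\ker(\k\to\F)$. Then $V$ and $W$ have homogeneous bases in which the Gram matrix is congruent modulo $\mathfrak p$ to a diagonal matrix with $m$ even and $r$ odd entries equal to $1$, and zeros elsewhere. The value of $\beta_\la$ on a pair of orbit sums is a polynomial over $\Z$ in the entries of the Gram matrix. Each of its monomials involves the row or column of every basis vector of $V$ or $W$ that occurs in the two orbit sums. So we may assume that $\k=\Z$, that $V\subseteq E$ is spanned by $u_1,\dots,u_m,u_{1'},\dots,u_{r'}$, and that $W=V^*$.

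Let $\theta\in S$ be the sum of the $1_\al$ with $\al$ supported on $\{1,\dots,m,1',\dots,r'\}$. Let $L$ be the composition factor of $(\bigwedge^{\la'}E)_\F$ that has the weight $\la$. For $\zeta'\in1_\la S\theta$ and $\zeta\in\theta S1_\la$, the product $\zeta'\zeta$ acts on the line $L_\la$ as $\beta_\la(\zeta',\zeta)$, and $\beta_\la$ vanishes on the other weight components. As $L$ is irreducible, $\beta_\la$ is non-zero over $\F$ if and only if $\theta L\neq0$.

The highest weight of $L$ for the order (\ref{EOrder}) is $\la$. Move $1'$ to the left past $N,N-1,\dots,m+1$, then do the same with $2'$, and so on. By Lemma~\ref{LOdd}, each of these $r$ passes applies $\J$ to the entries of the highest weight in positions $m+1,\dots,N$. So for the order
$$
1\prec\dots\prec m\prec1'\prec\dots\prec r'\prec m+1\prec\dots\prec N
$$
the highest weight has $\J^r(\la_{>m})$ in those positions. It dominates all weights of $L$. Hence $\theta L\neq0$ if and only if $\J^r(\la_{>m})=\varnothing$.
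\end{proof}

\section{Quasi-hereditary structure on $T^A_\a(n,d)$}\label{SMain}

We return to the set-up of \S\ref{SSChain} and use the notation (\ref{Emr}).

\subsection{One colour}\label{SSOne}
Fix $i\in I$ and a partition $\la$ of $c\leq d$. Let $\bla$ be the multipartition with $\la$ in position $i$ and empty components elsewhere. Write $V_n:=\De(i)^{\oplus n}$ and $W_n:=\De^\op(i)^{\oplus n}$, paired summand by summand. The algebra $T(N,c)$ acts on $V_N^{\otimes c}$ and commutes with $\Si_c$. We identify $U$ with $e_iV_N$, so that $u_s$ is $v_{e_i}$ in the $s$th summand. Then $e_\bla z_\la=z_\la$.

\begin{Lemma}\label{LKill}
The ideal $T(N,c)^{>\bla}$ annihilates $\bigwedge^{\la'}V_N$.
\end{Lemma}
\begin{proof}
This ideal is spanned by elements $\X_\sS e_\bmu\Y_\sT$ with $\bmu>\bla$, so it suffices to consider the $e_\bmu$. If $\mu^{(j)}\neq\varnothing$ for some $j\neq i$, then $j>i$, and we use $e_j\De(i)=0$. Otherwise $\mu^{(i)}\rhd\la$, and $e_\bmu$ projects onto the $\mu^{(i)}$-weight space of $\bigwedge^{\la'}U$, which is zero.
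\end{proof}

\begin{Proposition}\label{POne}
The pairing on $\De_n(\bla)\times\De_n^\op(\bla)$ is zero over $\F$ if and only if $\la$ is $(m_i|r_i)$-degenerate.
\end{Proposition}
\begin{proof}
Let $x\in X(i)$, $y\in Y(i)$ and $s\leq n$. The element $xE_{s,a}$ sends $u_a$ to $v_x$ in the $s$th summand of $V_n$. The element $yE_{a,s}$ sends $v_x$ in the $s$th summand to $(v_x,w_y)u_a$. We may therefore identify the elements $xE_{s,a}$ with a basis of $V_n\otimes U^*$ and the elements $yE_{a,s}$ with a basis of $U\otimes W_n$.

Let $\sS$ and $\sT$ run over all tableaux of shape $\bla$, standard or not, with letters at most $n$. Then the $\X_\sS$ and $\Y_\sT$ span the components of $\Ga^c(V_n\otimes U^*)$ and $\Ga^c(U\otimes W_n)$ on which $\beta_\la$ is supported, and
$$
\Y_\sT\X_\sS z_\la=\beta_\la(\Y_\sT,\X_\sS)z_\la.
$$
If $\sS$ and $\sT$ are standard, then $\Y_\sT\X_\sS\equiv(v_\sS,w_\sT)e_\bla$ modulo $T(N,c)^{>\bla}$. By Lemma~\ref{LKill}, we get $\beta_\la(\Y_\sT,\X_\sS)=(v_\sS,w_\sT)$.

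In general $\X_\sS\in T(N,c)e_\bla$. So, modulo $T(N,c)^{>\bla}$, it is a linear combination of elements $\X_{\sS'}$ with $\sS'$ standard. Comparing row indices, we may take $\sS'\in\Std^X_n(\bla)$. The same holds for $\Y_\sT$. By Lemma~\ref{LKill} again, the values of $\beta_\la$ and the values of the pairing on $\De_n(\bla)\times\De_n^\op(\bla)$ generate the same ideal of $\k$. Over $\F$, the pairing on $V_n\times W_n$ has even rank $m_i\leq N$ and odd rank $r_i$. Now apply Proposition~\ref{PUniv}.
\end{proof}

\subsection{Irreducible modules and the main theorem}

\begin{Theorem}\label{TIrr}
For all $n$ and $d$, the set $\La_\F(n,d)$ consists of the multipartitions $\bla$ of $d$ such that
$$
\J^{r_i}\big(\la^{(i)}_{>m_i}\big)=\varnothing\qquad\text{for all $i\in I$}.
$$
If $(A,\a)$ is a unital pair, these label the irreducible $T^A_\a(n,d)_\F$-modules.
\end{Theorem}
\begin{proof}
By Theorem~\ref{TKM}(ii), the pairing on $\De_n(\bla)\times\De_n^\op(\bla)$ is non-zero over $\F$ if and only if the pairing for every $\bla^{(i)}$ is non-zero. A non-zero pairing forces $\bla\in\La(n,d)$. Now apply Proposition~\ref{POne}.
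\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) By Lemma~\ref{LChain}, we must show that
\begin{equation}\label{EKey}
\La_\F(n,d)\neq\La(n,d)\quad\text{if and only if}\quad d\geq\de_\F(n).
\end{equation}
Each of the two hooks $(m'|r')$ in (\ref{EHooks}) satisfies $m'\geq m_i$, $r'\geq r_i$ and $m'+r'\geq m_i+r_i+\eps_i$. If $\eps_i=0$, one of them is the $(m_i|r_i)$-hook.

Let $\bla\in\La(n,d)\setminus\La_\F(n,d)$. By Theorem~\ref{TIrr}, some $\la^{(i)}$ is $(m_i|r_i)$-degenerate. It lies in the $(m_i|r_i)$-hook if $\eps_i=0$. So Lemma~\ref{LComb}(i) gives $d\geq|\la^{(i)}|\geq\de_p(m_i,r_i,\eps_i)$.

Conversely, let $d\geq\de_p(m_i,r_i,\eps_i)$. Lemma~\ref{LComb}(ii) gives a degenerate partition of $d$ lying in both hooks (\ref{EHooks}). Placing it in position $i$ gives an element of $\La(n,d)\setminus\La_\F(n,d)$.

(ii) The values of a pairing generate the unit ideal if and only if the pairing is non-zero modulo every maximal ideal. Now apply Lemma~\ref{LChain} and (\ref{EKey}).
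\end{proof}

\begin{Remark}
Let $\k$ be complete local Noetherian with residue field $\F$, and let $(A,\a)$ be a unital pair. Over such a ring, split quasi-hereditary algebras are based quasi-hereditary \cite[\S3.2]{KM1}. So $T^A_\a(n,d)$ is based quasi-hereditary whenever $d<\de_\F(n)$.
\end{Remark}

\section{Global dimension}\label{SGl}

Throughout this section $(A,\a)$ is a unital pair. Global dimension refers to the underlying algebra, with the superstructure forgotten.

\subsection{Balanced algebras}

\begin{Definition}\label{DBal}
We call $A$ {\em balanced} if, for all $i,j\in I$, the irreducible $A_\K$-supermodule labelled by $j$ occurs in $\De(i)_\K$ as often as the irreducible right supermodule labelled by $j$ occurs in $\De^\op(i)_\K$, and the same is true for their parity shifts.
\end{Definition}

This holds if $A_\K$ is semisimple. It also holds if $A$ has a standard anti-involution, that is, an even anti-involution fixing each $e_i$ and mapping $X(i)$ onto $Y(i)$.

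\begin{Lemma}\label{LBal}
Let $A$ be balanced and $\bla\in\La(n,d)$. Then $\dim f\De_n(\bla)_\F=\dim\De_n^\op(\bla)_\F f$ for every idempotent $f\in T(n,d)_\F$.
\end{Lemma}
\begin{proof}
We first work over $\K$, in the notation of \S\ref{SSOne}. By Lemma~\ref{LKill}, there is a homomorphism $\De(\bla)\to V_N^{\otimes c}$ sending the generator to $z_\la$. Its image contains $\Ga^c\Hom(U,V_N)z_\la=\Ga^c\End(V_N)z_\la$. As $z_\la$ is a highest weight vector for $GL(U)$, it lies in $U^{\otimes c}\gamma_\la$ for a primitive idempotent $\gamma_\la\in\mathbb Q\Si_c$ of type $\la$. By \cite[\S3]{BR}, $V_N^{\otimes c}\gamma_\la$ is an irreducible $\Ga^c\End(V_N)$-module of dimension $|\Std_N^X(\bla)|$. Hence $\De(\bla)\cong V_N^{\otimes c}\gamma_\la$.

Truncating from $N$ to $n$ and using Theorem~\ref{TKM}(ii), we get for an arbitrary multipartition $\bla$ that
$$
\De_n(\bla)_\K\cong\bigotimes_{i\in I}\big(\De(i)_\K^{\oplus n}\big)^{\otimes|\la^{(i)}|}\gamma_{\la^{(i)}}.
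$$
The same holds for right modules. A composition series of $\De(i)_\K$ induces filtrations of its tensor powers that are stable under the symmetric groups. So replacing each $\De(i)_\K$ and $\De^\op(i)_\K$ by the direct sum of its composition factors does not change characteristic polynomials on these tensor products. Since $A$ is balanced, the left and right modules become dual after this replacement.

It follows that every element of $T(n,d)$ has the same characteristic polynomial on $\De_n(\bla)$ as on $\De_n^\op(\bla)$. This is a polynomial identity over $\k$ in the coordinates of the element, so it holds on $T(n,d)_\F$. Apply it to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Theorem~\ref{T1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold for all finite dimensional algebras. Assume that (i) fails.

For $\bmu\in\La_\F(n,d)$, let $f_\bmu$ be a primitive idempotent corresponding to $L_n(\bmu)$. Let $D$ be the matrix $(\dim f_\bmu\De_n(\bla)_\F)$, with rows indexed by $\La(n,d)$ and columns by $\La_\F(n,d)$. By the codeterminant chain and Lemma~\ref{LBal}, the Cartan matrix $(\dim f_\bmu T(n,d)_\F f_\bnu)$ equals $D^{\mathrm t}D$. By the Cauchy--Binet formula, its determinant is the sum of the squares of the maximal minors of $D$.

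The rows indexed by $\La_\F(n,d)$ give a minor equal to $1$. By (\ref{EKey}) there is a further row, and it is non-zero. Exchanging it for a suitable one of the former rows gives a second non-zero minor. So the Cartan determinant is at least $2$.
\end{proof}

\subsection{Hochschild homology}
For a superalgebra $R$, let $HH_*(R)$ be its ordinary Hochschild homology. Let $HH^{\mathrm s}_*(R)$ be the homology of the Hochschild complex formed with the sign rule.

\begin{Lemma}\label{LHH}
Suppose that $R:=T(n,d)_\F$ has finite global dimension, and put $\ell:=|\La_\F(n,d)|$. Then $HH_*(R)$ and $HH^{\mathrm s}_*(R)$ are both $\ell$-dimensional and concentrated in degree $0$.
\end{Lemma}
\begin{proof}
By Keller's theorem \cite[\S2.5]{Ke} and Morita invariance, a split finite dimensional algebra of finite global dimension has the same Hochschild homology as a maximal semisimple subalgebra. This proves the claim for $HH_*(R)$, and shows that $HH_*(R)$ is spanned by classes of even idempotents. If $p=2$, we are done.

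Let $p\neq2$, and let $\sigma$ be the parity automorphism of $R$. Comparing the signs in the last face map gives
$$
HH^{\mathrm s}_*(R)=HH_*(R,R_\sigma)_\0\oplus HH_*(R)_\1=HH_*(R,R_\sigma)_\0.
$$
The skew group algebra $R\rtimes\Z/2$ defined by $\sigma$ is split, has finite global dimension, and has $2\ell$ irreducible modules. Its Hochschild homology is $HH_*(R)_\0\oplus HH_*(R,R_\sigma)_\0$, see \cite{Lo}. Now apply Keller's theorem to this algebra.
\end{proof}

\begin{Proposition}\label{POddSimple}
Let $p>0$ and $r_i>0$ for some $i$. Then $T(n,d)_\F$ has infinite global dimension for all $d\geq\de_p(m_i,r_i,0)$, and this bound is finite.
\end{Proposition}
\begin{proof}
The bound is finite because $h=1$ is allowed in (\ref{EDelta}). By Lemma~\ref{LComb}(ii), there is a degenerate partition of $d$ in the $(m_i|r_i)$-hook. The numbers $m_i,r_i$ can only grow on passing from $\F$ to $\K$. So, placed in position $i$, this partition belongs to $\La_\K(n,d)\setminus\La_\F(n,d)$ by Theorem~\ref{TIrr}. Clearly $\La_\F(n,d)\subseteq\La_\K(n,d)$. The dimension of a cokernel cannot drop under specialization, so
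$$
\dim HH_0(T(n,d)_\F)\geq\dim HH_0(T(n,d)_\K)\geq|\La_\K(n,d)|>|\La_\F(n,d)|.
$$
Now apply Lemma~\ref{LHH}.
\end{proof}

\subsection{Oriented cycles}\label{SSCycles}
In this subsection we assume that $p=0$ or that all $r_i=0$. Our aim is the following result.

\begin{Proposition}\label{PCycle}
If $A_\F$ is not triangular, then $T(n,d)_\F$ has finite global dimension for only finitely many $d$.
\end{Proposition}

The idea is to consider all $d$ at once and to restrict to the elements of $M_n(A_\F)$ with given eigenvalues. Finite global dimension forces the invariant functions on this fibre to be constant, while an oriented cycle produces a non-constant one.

We may assume that $\F$ is algebraically closed. Put $\cA:=M_n(A_\F)$, and let $\cJ$ be its radical. Then $\bar\cA:=\cA/\cJ=\prod_iM_{m_i|r_i}(\F)$. If $p>0$, then $A_\1$ and $\c$ act as zero on every $L(i)$, so $M_n(\a_\F)$ maps onto $\bar\cA$. Fix a homogeneous splitting $\bar\cA\subseteq\cA$, contained in $M_n(\a_\F)$ if $p>0$.

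Put
$$
\cO:=\bigoplus_{d\geq0}\cO_d,\qquad \cO_d:=T(n,d)_\F^{\,*}.
$$
Over $\K$, the graded dual of $\bigoplus_d\Ga^dM_n(A)$ is the bialgebra of polynomial functions on the monoid superscheme $M_n(A)$, and the basis dual to the orbit sums consists of monomials, up to sign. By the definition of $T(n,d)$, it follows that $\cO$ is a supercommutative bialgebra. As an algebra it is free on the coordinates of $\cA$, with divided powers adjoined for the coordinates dual to $M_n(\c)$. The coproduct and the opposite coproduct send the generic element $g\in(\cO\otimes\cA)_\0$ to $g_0g_1$ and $g_1g_0$, where $g_0,g_1$ are the generic elements of the two tensor factors. Write $\bar g=(\bar g_i)_{i\in I}$ for the image of $g$ in $\cO\otimes\bar\cA$. The entries of $\bar g$ generate a copy of the coordinate superalgebra $\F[\bar\cA]$. The algebra $\cO$ is free over $\F[\bar\cA]$, since for $p>0$ these entries involve only coordinates dual to $M_n(\a)$.

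Let $Z\subseteq\F[\bar\cA]$ be the graded subalgebra generated by the coefficients of the power series $\Ber(1-u\bar g_i)$, for $i\in I$. If $r_i=0$, the Berezinian is the determinant. Let $Z'$ be the ring of polynomials in variables $x^{(i)}_1,\dots,x^{(i)}_{m_i},y^{(i)}_1,\dots,y^{(i)}_{r_i}$, for $i\in I$, that are symmetric in each of the sets $x^{(i)}$ and $y^{(i)}$. Put $\rho:=\prod_{i,a,b}(x^{(i)}_a-y^{(i)}_b)$. We need two facts.
\begin{enumerate}
\item[(Z1)] Restriction to diagonal matrices embeds $Z$ into $Z'$, and $\dim Z_d=|\La_\F(n,d)|$.
\item[(Z2)] $\rho Z'\subseteq Z$, and hence $Z[\rho^{-1}]=Z'[\rho^{-1}]$.
\end{enumerate}
If all $r_i=0$, then $Z=Z'$ and these are classical. If $p=0$, then $Z$ is spanned by products of supercharacters of Schur functors. These vanish outside the $(m_i|r_i)$-hooks, and inside the hooks they restrict to linearly independent hook Schur functions. Fact (Z2) is the factorization theorem for these functions. See \cite[\S\S3, 6]{BR}. In both cases the count in (Z1) uses Theorem~\ref{TIrr}.

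Choose a diagonal element $t=(t_i)\in\bar\cA$ such that each $t_i$ has distinct non-zero entries, first (even) entry equal to $1$, and non-zero supertrace. Let $\m\subset Z$ be the maximal ideal of functions vanishing at $t$.

\begin{Lemma}\label{LConst}
Suppose that $T(n,d)_\F$ has finite global dimension for infinitely many $d$. If the coproduct and the opposite coproduct agree on $\phi\in\cO/\m\cO$, as maps to $(\cO\otimes\cO)/\m(\cO\otimes\cO)$, then $\phi\in\F$. Here $z\in Z$ acts on $\cO\otimes\cO$ as $z(g_0g_1)$.
\end{Lemma}
\begin{proof}
Let $\cC^q:=\bigoplus_d\cO_d^{\otimes(q+1)}$. With the Hochschild differential, this is a complex whose cohomology in internal degree $d$ is dual to $HH^{\mathrm s}_*(T(n,d)_\F)$. Let $z\in Z$ act on $\cO^{\otimes(q+1)}$ as $z(g_0\cdots g_q)$. Since $z(g_0g_1)=z(g_1g_0)$, the complex $\cC$ is a complex of graded $Z$-modules, and $Z\subseteq H^0(\cC)$. Moreover, $\cC^q$ is a direct summand of the $Z$-module $\cO^{\otimes(q+1)}$.

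By Lemma~\ref{LHH} and (Z1), the graded $Z$-module $H^*(\cC)/Z$ vanishes in infinitely many internal degrees. So each of its homogeneous elements is killed by a power of the supertrace of $\bar g_i$, for any fixed $i$. This supertrace lies in $Z_1\setminus\m$. Hence $Z_\m\to\cC_\m$ is a quasi-isomorphism.

By (Z2), $Z_\m$ is a localization of $Z'$, so it is a regular local ring. We claim that $\cC^q_\m$ is flat over it. The algebra $\cO^{\otimes(q+1)}$ is free over $\F[\bar\cA^{\,q+1}]$. The powers of the ideal generated by the odd coordinates give a finite filtration of $\F[\bar\cA^{\,q+1}]$ whose sections are free over $\F[\bar\cA_\0^{\,q+1}]$. So it suffices to consider the morphism $\bar\cA_\0^{\,q+1}\to\operatorname{Spec}Z'$ that sends a tuple to the characteristic polynomials of the diagonal blocks of its product. This is smooth over a neighbourhood of the image of $t$. Indeed, multiplication is smooth on invertible matrices, and the characteristic polynomial is smooth on matrices with distinct eigenvalues. The claim follows.

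Tensoring with the Koszul resolution of the residue field of $Z_\m$ now shows that $\F\to\cC/\m\cC$ is a quasi-isomorphism. Finally, $\phi\in H^0(\cC/\m\cC)$ by hypothesis.
\end{proof}

Let $R$ be a supercommutative $\F$-algebra. Say that $g\in(R\otimes\cA)_\0$ {\em lies over $t$} if $\Ber(1-u\bar g_i)=\Ber(1-ut_i)$ for all $i$. Let $\chi_i$ be the minimal polynomial of $t_i$.

\begin{Lemma}\label{LCH}
If $g$ lies over $t$, then $\chi_i(\bar g_i)=0$ for all $i$.
\end{Lemma}
\begin{proof}
If $r_i=0$, this is the Cayley--Hamilton theorem. In general, let $x_a$ and $y_b$ be the even and odd entries of $t_i$. Modulo the odd elements of $R$, the matrix $\bar g_i$ has two diagonal blocks $g'$ and $g''$, and
$$
\det(1-ug')\textstyle\prod_b(1-uy_b)=\det(1-ug'')\prod_a(1-ux_a).
$$
The two products are comaximal. So $g'$ has characteristic polynomial $\prod_a(u-x_a)$, and $g''$ has characteristic polynomial $\prod_b(u-y_b)$. Hence $\chi_i(\bar g_i)$ is nilpotent, and $R^{m_i|r_i}$ is a direct sum of generalized eigenspaces of rank one. On these, $\bar g_i$ acts by scalars $x'_a$, $y'_b$ that differ from $x_a$, $y_b$ by nilpotents. Now
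$$
\textstyle\prod_a(1-ux'_a)\prod_b(1-uy_b)=\prod_b(1-uy'_b)\prod_a(1-ux_a).
$$
Substituting $u=x_a^{-1}$ and $u=y_b^{-1}$ gives $x'_a=x_a$ and $y'_b=y_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PCycle}]
Let $f_i$ be the first diagonal matrix unit in the $i$th factor of $\bar\cA$. By assumption there are distinct $i_1,\dots,i_k\in I$ and homogeneous elements $a_j\in f_{i_{j+1}}\cJ f_{i_j}\setminus\cJ^2$, where $i_{k+1}:=i_1$. Write $\cA/\cJ^2=\bar\cA\oplus\cN$ with $\cN=\cJ/\cJ^2$. Let $\cB$ be the tensor algebra of the $\bar\cA$-bimodule $\cN$, and let $\cB^\natural$ be its quotient by the span of the supercommutators. The algebra $\cB$ is Morita equivalent to a path algebra, and the cycle $a_k\cdots a_1$ visits no vertex twice. So the class $[a_k\cdots a_1]\in\cB^\natural$ is non-zero.

Let $g\in(R\otimes\cA)_\0$ lie over $t$, and write its image modulo $\cJ^2$ as $\bar g+\nu$ with $\nu\in R\otimes\cN$. Let $Q_i(u)$ be the scalar multiple of $\chi_i(u)/(u-1)$ with $Q_i(1)=1$, and put $\pi_i:=Q_i(\bar g_i)$. By Lemma~\ref{LCH}, $\pi_i\bar g=\bar g\pi_i=\pi_i$. Define
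$$
\Phi(g):=[\pi_{i_1}\nu\,\pi_{i_k}\nu\cdots\pi_{i_2}\nu\,\pi_{i_1}]\in R\otimes\cB^\natural .
$$
We claim that $\Phi(g)$ is unchanged when $g$ is conjugated by an invertible even element. Modulo $\cJ^2$, such an element has the form $\bar h(1+w)$ with $\bar h\in R\otimes\bar\cA$ and $w\in R\otimes\cN$. Conjugation by $\bar h$ conjugates the whole product, and so preserves its class. Conjugation by $1+w$ fixes $\bar g$ and adds $w\bar g-\bar gw$ to $\nu$. But $\pi_j(w\bar g-\bar gw)\pi_i=0$ for all $i,j$. This proves the claim.

The generic element $g$ lies over $t$ when we work over $\cO/\m\cO$. So do $g_0g_1$ and $g_1g_0$ over $(\cO\otimes\cO)/\m(\cO\otimes\cO)$. These two elements are invertible by Lemma~\ref{LCH}. Hence $g_0$ is invertible and they are conjugate, so $\Phi(g_0g_1)=\Phi(g_1g_0)$. If the proposition failed, Lemma~\ref{LConst} would give $\Phi(g)\in 1\otimes\cB^\natural$.

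Now let $R$ be the supercommutative algebra on generators $\theta_1,\dots,\theta_k$, where $\theta_j$ has the parity of $a_j$, with relations $\theta_j^2=0$. There is a homomorphism $\cO/\m\cO\to R$ sending $g$ to $t+\sum_j\theta_j\otimes a_j$. This is clear for $p=0$. For $p>0$ we have $t\in M_n(\a_\F)$, so a coordinate dual to $M_n(\c)$ must go to a sum $\sum_jc_j\theta_j$ over even $\theta_j$. We send its divided powers to the elementary symmetric polynomials in the $c_j\theta_j$. Under this homomorphism $\pi_i\mapsto f_i$, and so
$$
\Phi(g)\mapsto\pm\,\theta_1\cdots\theta_k\otimes[a_k\cdots a_1]\notin1\otimes\cB^\natural .
$$
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Part (ii) follows from Propositions~\ref{POddSimple} and~\ref{PCycle}. We prove (i).

Let $p>0$. Replace $\k$ by a finitely generated subring containing the structure constants of $A$. Then complete it at $\ker(\k\to\F)$ and factor out a minimal prime. By flatness of completion, the result is still a domain of characteristic $0$. As all our algebras are split, we may thus assume that $\k$ is complete local Noetherian with residue field $\F$.

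As noted in \S\ref{SSCycles}, $\a$ maps onto the semisimple quotient of $A_\F$. Lift the primitive central idempotents of that quotient to orthogonal idempotents $f_i\in\a$ with sum $1$. Since $A_\F$ is triangular, Nakayama's lemma lets us renumber $I$ by integers so that $f_jAf_i=0$ for $j<i$, and so that $f_iAf_i=f_i\a f_i$ is a matrix algebra over $\k$.

For a composition $\nu=(\nu_i)_{i\in I}$ of $d$, let $1_\nu\in\Ga^dM_n(\a)$ be the orbit sum of $\bigotimes_i(f_i1_n)^{\otimes\nu_i}$. These are orthogonal idempotents with sum $1$. If $\nu\neq\nu'$ and $1_\nu T(n,d)1_{\nu'}\neq0$, then $\sum_ii\nu_i>\sum_ii\nu'_i$. Moreover,
$$
1_\nu T(n,d)1_\nu=\bigotimes_i\Ga^{\nu_i}M_n(f_iAf_i),
$$
because the right hand side equals $1_\nu S^A(n,d)1_\nu$ and is contained in $\Ga^dM_n(\a)$. So $T(n,d)_\F$ is block triangular, and its diagonal blocks are tensor products of classical Schur algebras. Hence its global dimension is finite.

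Suppose in addition that $\a=A_\0$, so that $T(n,d)=S^A(n,d)$. We choose new heredity data. Fix matrix units in each $f_iAf_i$. Let $e_i$ be the first diagonal one, and let $X(i)$ be the first column. Let $Y(i)$ be a homogeneous basis of $e_iA$ that contains $e_i$ and is compatible with right multiplication by all the diagonal matrix units. These are $A_\0$-conforming heredity data, with $A^{>i}=\bigoplus_{j>i}f_jA$. Every $\De(i)_\F$ is now irreducible and purely even, so $\de_\F(n)=\infty$. By Theorem~\ref{T1}, the algebra is quasi-hereditary.

Finally let $p=0$, so that $T(n,d)_\F=\Ga^dM_n(A_\F)$. We argue as above with even idempotents $f_i\in A_\F$. The diagonal blocks are now tensor products of Schur superalgebras in characteristic $0$, and these are semisimple \cite{BR}. So the algebra is triangular, and hence quasi-hereditary. \qed

\subsection{Examples}

\begin{Example}
Let $(Z,\mathfrak z)$ be the extended zigzag superalgebra of \cite{KM3}, on the vertices $0,\dots,\ell$ with $\ell\geq1$. It has a standard anti-involution, its irreducible modules are one-dimensional, and $\eps_i=1$ for $i\geq1$. So $\de_\F(n)=n+1$. By Theorem~\ref{T2}, $T^Z_{\mathfrak z}(n,d)_\F$ has infinite global dimension for all $d>n$, in every characteristic. The case $(n,d,\ell)=(1,2,1)$ is the example of \cite[Remark 6.7]{KM3}.
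\end{Example}

\begin{Example}
Let $A=M_{1|1}(\k)\oplus\k e$ with $e$ a central idempotent, and let $I=\{0<1\}$. Take $X(1)=\{E_{1,1},E_{2,1}\}$, $Y(1)=\{E_{1,1},E_{1,2}\}$ and $X(0)=Y(0)=\{E_{2,2}+e\}$. This gives a balanced unital pair with $\de_\F(1)=p+1$ for $p>0$. So, although $A_\F$ is semisimple, $T^A_\a(1,d)_\F$ is quasi-hereditary if and only if $d\leq p$.
\end{Example}

\begin{Example}\label{ExCycle}
Let $A$ be the purely even algebra of upper triangular $4\times4$ matrices $(a_{st})$ with $a_{11}=a_{44}$. Put $e_1=E_{1,1}+E_{4,4}$, $e_2=E_{2,2}$ and $e_3=E_{3,3}$. For the order $1<2<3$ there are heredity data
\begin{gather*}
X(3)=\{e_3,E_{2,3},E_{1,3}\},\qquad Y(3)=\{e_3,E_{3,4}\},\\
X(2)=\{e_2,E_{1,2}\},\qquad Y(2)=\{e_2\},\qquad X(1)=Y(1)=\{e_1\}.
\end{gather*}
Let $P_i=A_\F e_i$ and $Q_i=e_iA_\F$. There are embeddings $P_2\subset P_3\subset P_1$ and $Q_3\subset Q_2\subset Q_1$, with dimensions $2,3,4$ in each case. For any heredity data on $A$, the standard modules of a maximal $i$ are projective, and hence not irreducible. All irreducible modules are one-dimensional, so $\de_\F(1)=2$ for all heredity data.

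Nevertheless, the $45$-dimensional algebra $R=S^A(1,2)_\F$ is quasi-hereditary. Let $e_{ij}$ be the orbit sum of $e_i\otimes e_j$. Then $Re_{ii}=\Ga^2P_i$ and $Re_{ij}\cong P_i\otimes P_j$ for $i\neq j$, and similarly on the right. Take the idempotents $f$ in the order of the table below. Let $\tilde R$ be the quotient of $R$ by the ideal generated by the idempotents preceding $f$. Then $\tilde Rf$ and $f\tilde R$ are quotients of the modules shown, where $*$ denotes the symmetrized product.
$$
\begin{array}{c|l|l|c}
f&\tilde Rf&f\tilde R&\text{dimensions}\\ \hline
e_{22}&\Ga^2P_2&\Ga^2Q_2&3,\ 6\\
e_{33}&\Ga^2P_3/\Ga^2P_2&\Ga^2Q_3&3,\ 3\\
e_{23}&(P_2\otimes P_3)/\Ga^2P_2&(Q_2\otimes Q_3)/\Ga^2Q_3&3,\ 3\\
e_{12}&(P_1/P_3)\otimes P_2&(Q_1/Q_2)\otimes Q_2&2,\ 3\\
e_{13}&(P_1/P_3)\otimes(P_3/P_2)&(Q_1/Q_2)\otimes Q_3&1,\ 2\\
e_{11}&\Ga^2P_1/(\Ga^2P_3+P_1*P_3)&\Ga^2Q_1/(\Ga^2Q_2+Q_1*Q_2)&1,\ 1
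\end{array}
$$
In the fourth and fifth rows we used that $M\otimes M=\Ga^2M+M\otimes M'+M'\otimes M$ for a hyperplane $M'\subset M$. The products of the dimensions add up to $18+9+9+6+2+1=45$. So each multiplication map $\tilde Rf\otimes_\F f\tilde R\to\tilde Rf\tilde R$ is bijective. This forces $f\tilde Rf=\F$, and shows that the ideals form a heredity chain.

Thus the hypothesis that $A$ is balanced cannot be dropped from Theorem~\ref{T2}. The quiver of $A$ is an oriented triangle, so by Theorem~\ref{T3} the algebra $S^A(1,d)_\F$ has infinite global dimension for all large $d$.
\end{Example}

\end{document}
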